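\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setting}[Theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Sym}{\operatorname{Sym}}
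\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}

\title{Hard Lefschetz inequalities for all Kac polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an indivisible root of a loop-free quiver, the coefficients of the Kac polynomial are the Betti numbers of a smooth quiver variety, and Hausel showed that they satisfy the hard Lefschetz inequalities. We prove these inequalities for all roots, together with a version for quivers with loops. They follow from a sheaf theoretic statement: on a singular quiver variety, the hyperbolic restriction of the BPS sheaf is a direct sum of Lefschetz strings whose centres are bounded below. The strings come from changes of stability made separately along the strata of the torus fixed locus.
\end{abstract}

\maketitle

\section{Introduction}

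The Kac polynomial $A_\alpha(q)$ of a quiver $Q$ counts its absolutely indecomposable representations of dimension vector $\alpha$ over $\mathbb F_q$. Let $(\cdot,\cdot)$ be the symmetrized Euler form and put $p(\alpha)=1-\frac12(\alpha,\alpha)$. Kac \cite{Kac} proved that $A_\alpha$ does not depend on the orientation, is nonzero exactly when $\alpha$ is a positive root, and is then monic of degree $d=p(\alpha)$. We write
$$A_\alpha(q)=b_0q^d+b_1q^{d-1}+\cdots+b_d .$$

If $\alpha$ is \textit{indivisible}, the $b_i$ are the even Betti numbers of a smooth quiver variety of dimension $2d$, by Crawley-Boevey and Van den Bergh \cite{CBVdB}. If moreover $Q$ has no loops, Hausel \cite[Cor.~4.3]{Hau1} proved that this variety satisfies the injective half of the hard Lefschetz theorem. Hence
\begin{equation}\label{HL}
b_i\leqslant b_j\qquad\text{for } 0\leqslant i\leqslant j\leqslant d-i .
\end{equation}
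Hausel and Rodriguez-Villegas \cite[\S 1.4]{HRV} generalize this theorem to smooth semiprojective varieties with equidimensional core. The shape of the sequence $(b_i)$ is studied further in \cite{HRV,Hen}.

For a \textit{divisible} root, no stability condition removes the strictly semistable points. Even $b_i\geqslant 0$ required a new method: Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} attach legs to $Q$ and find $A_\alpha$ in the sign-isotypic part of the cohomology of a larger smooth variety (see also \cite{DH}). The ample classes of that variety are not Weyl invariant, so its Lefschetz theorem does not pass to the sign part. To our knowledge, \eqref{HL} has remained open for divisible roots. Our main theorem proves it.

\begin{Theorem}\label{main thm}
Let $Q$ be a quiver with $g_v$ loops at the vertex $v$, and let $\alpha$ be a positive root. Put
$$\ell=\sum_v\dim\left(\mathfrak{gl}(\alpha_v)^{\oplus g_v}/\!\!/\GL(\alpha_v)\right).$$
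Then $b_i\leqslant b_j$ whenever $0\leqslant i\leqslant j\leqslant d-\ell-i$. In particular, if $Q$ has no loops, then \eqref{HL} holds for every positive root:
$$b_0\leqslant b_1\leqslant\cdots\leqslant b_{\lceil d/2\rceil},\qquad b_i\leqslant b_{d-i}\quad\text{for } i\leqslant d/2 .$$
\end{Theorem}

We work on the singular quiver variety $M=M_\theta(\alpha)$. By results of Davison \cite{Dav} and of Davison, Hennecart and Schlegel Mejia \cite{DHS1,DHS2}, the $b_i$ are the Betti numbers of an explicit perverse sheaf $P$ on $M$, the \textit{BPS sheaf}. The torus $T=\C^*$ acts on $M$ and scales the symplectic form with weight one. A \textit{Lefschetz string with centre $c$} is a complex of the form
\begin{equation}\label{string}
\bigoplus_{j=0}^{n}\mathcal A[-c+n-2j],\qquad n\geqslant 0,
\end{equation}
where $\mathcal A$ is a perverse sheaf underlying a polarizable pure Hodge module. Theorem \ref{main thm} is deduced from the following.

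\begin{Theorem}(Theorem \ref{thm strings})\label{intro strings}
Suppose that $(\alpha,\alpha)<0$ and that $\theta$ is generic. Then the hyperbolic restriction of $P$ to $M^T$ is a direct sum of Lefschetz strings with centres $\geqslant -d$.
\end{Theorem}

A fixed point of $M$ is a direct sum of graded stable modules. If these have the same graded dimension up to shift, the symplectic form prevents any weight space from filling more than half of an $\operatorname{Ext}^1$ group. A dimension estimate then gives the bound, with $n=0$ in \eqref{string}. If the graded dimensions differ, this estimate is not available. In that case the difference defines a stability condition on the normal cone of the stratum. Imposing it makes the stabilizers smaller, and the relative hard Lefschetz theorem supplies the strings.

Definitions and the results we quote are collected in \S\ref{sect def}. Theorem \ref{intro strings} is proved in \S\ref{sect strings}, and Theorem \ref{main thm} in \S\ref{sect main}.

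\section{Definitions of quiver varieties and their local models}\label{sect def}

Varieties are complex and sheaves have rational coefficients. We omit Tate twists. Isomorphisms of complexes are isomorphisms of the underlying constructible complexes.

\subsection{Graded quivers and slices}

A \textit{double quiver} is a finite set $I$ together with finite dimensional spaces $E_{ab}$ ($a,b\in I$) and a symplectic form on $\bigoplus E_{ab}$ which pairs $E_{ab}$ with $E_{ba}$. It is the double of a quiver with $\dim E_{ab}$ edges between $a\neq b$ and $\frac12\dim E_{aa}$ loops at $a$. It is \textit{graded} if each $E_{ab}$ is a $T$-module and the form pairs weight $u$ with weight $1-u$. In that case we put, for $s,s'\in\Z[z^{\pm1}]^I$,
$$(s,s')_z=\sum_{a,b}s_a(z^{-1})\,s'_b(z)\left(\delta_{ab}(1+z)-\ch E_{ab}\right).$$
At $z=1$ this is the symmetrized Euler form. It satisfies
\begin{equation}\label{symmetry}
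(s',s)_z=z\cdot(s,s')_{z^{-1}} .
\end{equation}

For $\gamma\in\N^I$, the group $G=\prod\GL(\gamma_a)$ acts on the symplectic space
$$R=\bigoplus_{a,b}\Hom(\C^{\gamma_a},\C^{\gamma_b})\otimes E_{ab}$$
with moment map $\mu$. Points of $\mu^{-1}(0)$ are modules over the preprojective algebra. For $\theta\in\Z^I$ with $\theta\cdot\gamma=0$, a module is $\theta$-semistable if $\theta\leqslant0$ on its submodules. The \textit{quiver variety}
$$M_\theta(\gamma)=\mu^{-1}(0)^{\theta\text{-}ss}/\!\!/G$$
parametrizes polystable modules, and is projective over $M_0(\gamma)$.

A map of $G$-varieties with good quotients is \textit{strongly \'etale} if it is the base change of an \'etale map between the quotients. Two pointed $G$-varieties are \textit{locally isomorphic} if they receive strongly \'etale pointed maps from a third. The next lemma is Crawley-Boevey's slice theorem \cite[\S4]{CB}. We repeat his argument in order to keep track of $T$.

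\begin{Lemma}\label{slice}
Let $x=\bigoplus_a S_a^{\oplus m_a}$ be a polystable module, with the $S_a$ stable and distinct, and let $H=\prod\GL(m_a)$ be its stabilizer.
\begin{enumerate}
\item The pointed variety $(\mu^{-1}(0)^{\theta\text{-}ss},x)$ is locally isomorphic to $(G\times^H\mu_W^{-1}(0),[1,0])$. Here $W$ is the representation space of dimension $m=(m_a)$ of a double quiver with $\dim E'_{ab}=2\delta_{ab}-(\dim S_a,\dim S_b)$, called the \textit{local quiver}.
\item Suppose that the quiver is graded and that $[x]$ is $T$-fixed. Then each $S_a$ has a grading, unique up to shift, and the gradings identify the stabilizer of $x$ in $G\times T$ with $H\times T$. If $s_a$ is the graded dimension vector of $S_a$, then the local quiver is graded with
\begin{equation}\label{ext}
\ch E'_{ab}=\delta_{ab}(1+z)-(s_a,s_b)_z ,
\end{equation}
and the local isomorphism with $(G\times T)\times^{H\times T}\mu_W^{-1}(0)$ is $T$-equivariant.
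\end{enumerate}
\end{Lemma}

\begin{proof}
We prove (2); forgetting $T$ gives (1). As $T$ is connected, it fixes the class of each $S_a$. The stabilizer of $S_a$ is then an extension of $T$ by the scalars, and a splitting of this extension is a grading.

The subspace $\fg x$ is isotropic. Choose $(H\times T)$-stable decompositions $\fg=\fh\oplus\fm$ and $R=\fg x\oplus W\oplus N$, with $N$ isotropic and $W=(\fg x\oplus N)^\perp$. The complex $\fg\to R\to\fg^*$ has cohomology $\fh,W,\fh^*$, and $\mu$ has weight one. This gives \eqref{ext}.

Let $\Sigma=\{v\in W\oplus N:\mu(x+v)|_\fm=0\}$. Since $d\mu_x$ kills $W$ and maps $N$ isomorphically to $\fm^*$, the projection $\mathrm{pr}\colon\Sigma\to W$ is \'etale at $0$. Moreover $\mu(x+v)|_\fh=\mu_W(\mathrm{pr}\,v)$. Hence $G\times^H\mathrm{pr}^{-1}\mu_W^{-1}(0)$ maps to both $G\times^H\mu_W^{-1}(0)$ and $\mu^{-1}(0)$, and both maps are \'etale at $[1,0]$. By Luna's fundamental lemma \cite{Luna} they are strongly \'etale over a neighbourhood of this point in the quotient. The largest such neighbourhood is $T$-stable.
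\end{proof}

\subsection{Admissible varieties}

\begin{Setting}\label{setting}
Fix a quiver $Q$ and a dimension vector $\alpha$ with $(\alpha,\alpha)<0$. Put $d=p(\alpha)$, $G=\prod\GL(\alpha_v)$ and $V=\bigoplus\C^{\alpha_v}$. Orient $Q$ so that every oriented cycle is a product of loops. Grade the double by giving weight $0$ to the arrows of $Q$ and weight $1$ to their opposites. We call $\theta\in\alpha^\perp$ \textit{generic} if every $0<\gamma\leqslant\alpha$ with $\theta\cdot\gamma=0$ is proportional to $\alpha$.
\end{Setting}

We stay in this setting until the end of \S\ref{sect strings}. A \textit{type} $\tau$ consists of:
\begin{itemize}
\item graded dimension vectors $s_1,\dots,s_r$ for $Q$, with $s_a(1)\in\Q_{>0}\,\alpha$;
\item positive integers $m_a$ with $\sum m_as_a(1)=\alpha$;
\item a graded double quiver on $\{1,\dots,r\}$ satisfying \eqref{ext}.
\end{itemize}
A type determines a subgroup $H\times T\subset G\times T$ and a space $W$, as in Lemma \ref{slice}. For $\eta\in\Z^r$ with $\eta\cdot m=0$ we define the \textit{local model}
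$$Y_\tau^\eta=(G\times T)\times^{H\times T}\mu_W^{-1}(0)^{\eta\text{-}ss},\qquad Y_\tau=Y_\tau^0 .$$

\begin{Definition}
A $(G\times T)$-variety $Y$ is \textit{admissible} if it has a good quotient $M=Y/\!\!/G$ carrying a $T$-linearized ample line bundle, and $Y$ is covered by strongly \'etale equivariant maps $U\to Y$ such that each $U$ has a strongly \'etale equivariant map to some $Y^\eta_\tau$.
\end{Definition}

For generic $\theta$, the variety $\mu^{-1}(0)^{\theta\text{-}ss}$ is admissible. Indeed, every point of $M_\theta(\alpha)$ has a limit as $t\to0$, so the $T$-stable charts of Lemma \ref{slice}(2) cover it.

Let $Y$ be admissible. Applying Lemma \ref{slice} to the local models, we obtain a local quiver at each point of $M$. Its vertices correspond to positive multiples of $\alpha$, and $(\alpha,\alpha)<0$. Therefore
\begin{equation}\label{negative}
\text{a local quiver has at least two loops at each vertex, and an edge between any two vertices.}
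\end{equation}
At a point of $M^T$ we obtain an equivariant local isomorphism with $(Y_\tau,[1,0])$ for some type $\tau$, which we call a \textit{centred chart}. Here we use that the map $\gamma\mapsto\sum_a\gamma_a(z)s_a(z)$ preserves the forms $(\cdot,\cdot)_z$, by \eqref{ext}.

We need two stratifications. The \textit{leaves} of $M$ are the connected components of the loci where the $G$-stabilizer of the closed orbit lies in a fixed conjugacy class. The \textit{strata} of $M^T$ are defined in the same way using $(G\times T)$-stabilizers. In a chart, the leaf through the origin is the symplectic space $W^H$, and the stratum is $W^{H\times T}$. Since $\mu_W$ is invariant under translation by $W^H$, the chart is a product along either of them.

The $(G\times T)$-stabilizer determines the $s_a$ up to shift. We call a stratum \textit{uniform} if all its $s_a$ agree up to shift.

\subsection{The BPS sheaf}

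For a finite set $B$, let $\Lie(B)$ be the multilinear part of the free Lie algebra on $B$. Call a leaf $S$ \textit{thin} if all its multiplicities $m_a$ equal $1$. The stabilizer is then a torus. Its weight spaces in $V$ form a finite covering of $S$, whose fibre is the vertex set of the local quiver. Applying $\Lie$ to the fibres gives a local system $\Lie_S$ with finite monodromy. We define
\begin{equation}\label{def P}
P(Y)=\bigoplus_{S\text{ thin}}\IC(\overline S,\Lie_S).
\end{equation}
This perverse sheaf is $T$-equivariant, compatible with strongly \'etale maps, and constructible along the leaves.

\begin{Theorem}[\cite{Dav,DHS1,DHS2}]\label{BPS}
Let $\theta$ be generic and $Y=\mu^{-1}(0)^{\theta\text{-}ss}$. Then
$$A_\alpha(q)=\sum_{n}\dim H^{n}(M_\theta(\alpha),P(Y))\,q^{-n/2}.$$
\end{Theorem}

To explain the attribution: Davison proves this formula for the BPS sheaf, for any stability. The semistable modules with dimension vectors in $\Q_{>0}\alpha$ form a totally negative $2$-Calabi--Yau category. Davison, Hennecart and Schlegel Mejia prove that the BPS sheaf of such a category is the free Lie algebra on the intersection complexes of the moduli spaces of simple objects. Since the direct sum map is finite, the part of degree $\alpha$ is \eqref{def P}.

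\subsection{Hyperbolic restriction}

Let $M$ be a $T$-variety with a linearized ample line bundle. Let $M^+$ be the disjoint union of the attracting sets of the components of $M^T$, with the inclusion $\iota\colon M^+\to M$ and the limit map $\mathsf a\colon M^+\to M^T$. The \textit{hyperbolic restriction} is $\Res=\mathsf a_*\iota^!$. It commutes with equivariant \'etale pullback \cite{Ric}. By Braden's theorem \cite{Br}, it preserves the purity of equivariant complexes. We use weights, the decomposition theorem and the relative hard Lefschetz theorem in the form given by Saito \cite{Sai}.

The following argument is the one used in \cite[\S5.3]{COZZ}; see also \cite{Nak}.

\begin{Lemma}\label{push}
Let $\pi\colon M'\to M$ be an equivariant projective morphism, and let $\mathcal F$ be a pure equivariant complex on $M'$. Then $\Res\pi_*\mathcal F\cong\pi^T_*\Res\mathcal F$.
\end{Lemma}

\begin{proof}
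By properness, $M'\times_MM^+$ is the union of the attracting sets of the components $F$ of $M'^T$. Ordering the $F$ by the weight of an ample line bundle filters this union by closed subsets. By base change, $\Res\pi_*\mathcal F$ is an iterated extension of the complexes $\pi^T_*((\Res\mathcal F)|_F)$. These are pure of the same weight, so the extensions split.
\end{proof}

\begin{Definition}
A complex is \textit{$d$-Lefschetz} if it is a finite direct sum of strings \eqref{string} with centres $c\geqslant-d$.
\end{Definition}

\begin{Lemma}\label{closure}
The pushforward of a $d$-Lefschetz complex along a projective morphism is $d$-Lefschetz. So is the sum of its simple summands with any given support.
\end{Lemma}

\begin{proof}
By the relative hard Lefschetz theorem, the pushforward of $\mathcal A$ is a sum of strings with centre $0$. By the Clebsch--Gordan rule, the pushforward of \eqref{string} is then a sum of strings with centre $c$. For the second claim, decompose $\mathcal A$ by supports.
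\end{proof}

\begin{Lemma}\label{decomp}
For admissible $Y$, there are local systems $\cL_Z^c(Y)$ on the strata $Z\subset M^T$ such that
$$\Res P(Y)\cong\bigoplus_ZK_Z,\qquad K_Z=\bigoplus_c\IC(\overline Z,\cL^c_Z(Y))[-c].$$
\end{Lemma}

\begin{proof}
By purity, $\Res P(Y)$ is a sum of shifted simple perverse sheaves. In a centred chart it is pulled back from the factor transverse to the stratum, and hence so is each summand. Apply this at a general point of the support of a summand. It shows that the support is the closure of a stratum. Applied at the other points of that stratum, it shows that the summand is locally constant along it.
\end{proof}

\section{Proof of Theorem \ref{intro strings}}\label{sect strings}

For the purposes of induction we prove a more general statement.

\begin{Theorem}\label{thm strings}
For every admissible $Y$, the complex $\Res P(Y)$ is $d$-Lefschetz.
\end{Theorem}

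\begin{proof}
We deduce this from the results of \S\ref{sect est}--\S\ref{sect inv} below. As in Kirwan's partial desingularization \cite{Kir}, we use induction on the largest dimension of the $G$-stabilizer of a closed orbit. By Lemma \ref{decomp}, it suffices to treat each $K_Z$.

If $Z$ is uniform, then $\cL_Z^c(Y)=0$ for $c<-d$ by Proposition \ref{prop uniform}. So $K_Z$ is a sum of strings with $n=0$ and centre $\geqslant-d$. This covers the base of the induction, where all stabilizers are scalar.

Suppose that $Z$ is not uniform. Proposition \ref{prop cone} gives $\cL_Z^c(Y)\cong\cL_Z^c(C)$, where $C$ is the normal cone along the closed orbits over $Z$. Lemma \ref{lem vgit} gives an admissible $Y'$ with smaller stabilizers, and a projective morphism $\pi\colon Y'/\!\!/G\to C/\!\!/G$. By Proposition \ref{prop invariance} and Lemma \ref{push},
$$\Res P(C)\cong\Res\pi_*P(Y')\cong\pi^T_*\Res P(Y').$$
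By induction and Lemma \ref{closure}, the part of this complex with support $Z$ is $d$-Lefschetz. Taking intermediate extensions from $Z$ to $\overline Z$ shows that $K_Z$ is $d$-Lefschetz.
\end{proof}

\subsection{Dimension estimates on uniform strata}\label{sect est}

Let $Z$ be uniform. We work in a centred chart, so that $M=\mu_W^{-1}(0)/\!\!/H$ and $Z=W^{H\times T}$. Shift the gradings so that all $s_a$ equal one vector $s$. Put
$$k=\sum_{a=1}^r m_a,\qquad g=p(s(1))\geqslant2,\qquad e(z)=1+z-(s,s)_z .$$
Then $\ch E_{aa}=e(z)$, and $\ch E_{ab}=e(z)-1-z$ for $a\neq b$. The coefficients $e_u$ of $e(z)$ are nonnegative, have sum $2g$, and satisfy $e_u=e_{1-u}$ by \eqref{symmetry}. We also have
\begin{equation}\label{numbers}
d=(g-1)k^2+1,\qquad\dim Z=re_0 .
\end{equation}

The first estimate is a count by Jordan types, in the manner of \cite{Kac,Hua}.

\begin{Lemma}\label{modality}
Let $R'$ be the space of $m$-dimensional representations of the quiver with $g-1+\delta_{ab}$ arrows from $a$ to $b$. Let $J=\{(x,\xi)\in R'\times\fh: x\text{ is nilpotent},\ \xi\cdot x=0\}$. Then
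$$\dim J-\dim H\leqslant(g-1)\binom k2-r+1 .$$
\end{Lemma}

\begin{proof}
First consider any dimension vector $\nu$, with $|\nu|=\sum\nu_a$. Its representation space has dimension $D=(g-1)|\nu|^2+\sum\nu_a^2$. A nilpotent representation is strictly triangular in some complete flag. So the nilpotent locus has dimension at most $\frac12(\sum\nu_a^2-|\nu|)+\frac12(D-g|\nu|)$, and its codimension is at least
\begin{equation}\label{codim}
(g-1)\binom{|\nu|+1}{2}+|\nu| .
\end{equation}

Now fix the Jordan type of $\xi$. Suppose that it has $t$ distinct eigenvalues, and blocks of sizes $j_1,\dots,j_n$ over all vertices, so $n\geqslant r$. Write $i\sim i'$ if two blocks have the same eigenvalue. The $\xi$ of this type form a set of dimension $\dim H-\dim\fh^\xi+t$, and
$$\dim R'^{\,\xi}=\dim\fh^\xi+(g-1)\sum_{i\sim i'}\min(j_i,j_{i'}),$$
the sum being over ordered pairs.

An element $x\in R'^{\,\xi}$ induces a representation on the multiplicity space of the blocks of each given size and eigenvalue. The linear map sending $x$ to the collection of these representations is surjective. They are subquotients of $x$, so they are nilpotent if $x$ is. By \eqref{codim}, this Jordan type contributes at most
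$$t-n+(g-1)\Big(\sum_i(j_i-1)+\sum_{i<i',\ i\sim i'}\big(2\min(j_i,j_{i'})-\delta_{j_i,j_{i'}}\big)\Big)$$
to $\dim J-\dim H$. We have $j-1\leqslant\binom j2$ and $2\min(j,j')-\delta_{j,j'}\leqslant jj'$. At least $t-1$ pairs of blocks have different eigenvalues. Hence the large bracket is at most $\binom k2-(t-1)$. Since $g\geqslant2$ and $n\geqslant r$, the lemma follows.
\end{proof}

Let $\Lambda=\mathsf a^{-1}(0)\subset M$ be the set of points which tend to the origin.

\begin{Lemma}\label{rank}
For every leaf $S$ meeting $\Lambda$, we have $2\dim(S\cap\Lambda)-\dim S\leqslant d-\dim Z$.
\end{Lemma}

\begin{proof}
Let $D$ be a component of $S\cap\Lambda$, and let $2\rho$ be the generic rank on $D$ of the symplectic form of $S$. Then $2\dim D-\dim S\leqslant2\rho$, so it suffices to show that
\begin{equation}\label{goal}
2\rho+\dim Z\leqslant d .
\end{equation}
On the union of the closed orbits over $S$, the form of $S$ pulls back to the form $\omega$ of $W$. So $2\rho$ is also the generic rank of $\omega$ on any irreducible subvariety $\widetilde D$ of this union which dominates $D$.

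Let $w\in W$ lie over $\Lambda$. Then every homogeneous $H$-invariant of positive degree and of $T$-weight $\leqslant0$ vanishes at $w$. This means that $(w,1)\in W\oplus\C$ is a null vector for $H\times T$, where $T$ acts on $\C$ with weight one. By the Hilbert--Mumford criterion, an $H$-translate of $w$ lies in the sum $W_{>0}$ of the positive weight spaces of a rational cocharacter $(\lambda,1)$, with $\lambda=(\lambda_1,\dots,\lambda_k)$ diagonal. There are finitely many such subspaces, so we may take $\widetilde D\subset W_{>0}$.

The form $\omega$ pairs weights with sum $1$. Its rank on $W_{>0}$ is therefore the number of weights of $W$ in the open interval $(0,1)$, counted with multiplicity. Thus
\begin{equation}\label{window}
2\rho\leqslant\#\{\text{weights }\lambda_j-\lambda_i+u\text{ of }W\text{ lying in }(0,1)\}.
\end{equation}
The pairs with $i=j$ contribute nothing. An ordered pair with $i\neq j$ contributes at most one coefficient of some $\ch E_{ab}$. Either all $e_u\leqslant g-1$, or $e(z)=g(z^u+z^{1-u})$ for some $u\geqslant1$. This leaves three cases.

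\textit{Case 1: all $e_u\leqslant g-1$.} Then \eqref{window} gives $2\rho\leqslant(g-1)k(k-1)$, and $\dim Z\leqslant(g-1)k$. So \eqref{goal} follows from \eqref{numbers}.

\textit{Case 2: $e(z)=g(z^u+z^{1-u})$ with $u\geqslant2$.} Then $\dim Z=0$. An unordered pair $\{i,j\}$ contributes to \eqref{window} only if $u-1<|\lambda_i-\lambda_j|<u$, and it then contributes at most $2g$. Since $2(u-1)\geqslant u$, the graph formed by these pairs has no triangle. By Mantel's theorem it has at most $k^2/4$ edges. Hence $2\rho\leqslant gk^2/2\leqslant(g-1)k^2$.

\textit{Case 3: $e(z)=g(1+z)$.} Then $\dim Z=rg$ and $W=T^*R'$, with $R'$ as in Lemma \ref{modality} and $T$ scaling the cotangent fibres. Here we take $\widetilde D$ to be $H$-stable instead. Its image in $R'$ consists of nilpotent representations. By Rosenlicht's theorem, a dense $H$-stable subset $E$ of this image has a smooth geometric quotient $E\to B$ with $B$ smooth. The part of $J$ over $E$ has dimension $\dim B+\dim H$.

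The equation $\mu_W=0$ says that the covector kills the tangent space to the orbit. So we get a rational map $\widetilde D\dashrightarrow T^*B$ which preserves the Liouville forms. Hence $\rho\leqslant\dim B$, and Lemma \ref{modality} gives
$$2\rho+\dim Z\leqslant(g-1)(k^2-k+r)+2-r\leqslant(g-1)k^2+1=d. \qedhere$$
\end{proof}

\begin{Proposition}\label{prop uniform}
If $Z$ is uniform and $\cL_Z^c(Y)\neq0$, then $c\geqslant-d$.
\end{Proposition}

\begin{proof}
We may work in a centred chart. Write $P=P(Y_\tau)$, and let $\kappa$ denote the inclusion into $M$ of $\Lambda$ or of a subset of it. The summand $\cL_Z^c[\dim Z-c]$ has costalk at the origin in degree $n=c+\dim Z$. By base change, $H^n(\Lambda,\kappa^!P)\neq0$. So $H^n(S\cap\Lambda,\kappa^!P)\neq0$ for some leaf $S$.

As $P$ is perverse, its $!$-restriction to $S$ is an iterated extension of complexes $\mathcal E[\dim S-j]$, with $\mathcal E$ a local system and $j\geqslant0$. Such a complex contributes the Borel--Moore group $H_{\dim S+j-n}(S\cap\Lambda,\mathcal E)$. Therefore $n\geqslant\dim S-2\dim(S\cap\Lambda)$. By Lemma \ref{rank}, $n\geqslant\dim Z-d$.
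\end{proof}

\subsection{Degeneration to the normal cone}\label{sect cone}

Let $Y$ be admissible and let $Z$ be any stratum. Replace $M$ by a $T$-stable neighbourhood of $Z$ in which $Z$ is closed, and which is covered by charts centred at points of $Z$. Let $\widetilde Z\subset Y$ be the union of the closed orbits over $Z$. Let $\cY\to\A^1$ be the deformation of $Y$ to the normal cone $C$ of $\widetilde Z$. It is affine over $Y\times\A^1$, so it has a good quotient.

In a local model we have $\mu_W^{-1}(0)=W^{H\times T}\times C_0$, where $C_0$ is a cone in the invariant complement of $W^{H\times T}$. The subvariety $\widetilde Z$ corresponds to $W^{H\times T}\times\{0\}$. Rescaling $C_0$ identifies the deformation space of the model with $Y_\tau\times\A^1$, equivariantly. Deformation to the normal cone commutes with \'etale base change. We conclude that:
\begin{enumerate}
\item[(a)] $\cY$ is covered by equivariant charts modelled on $Y_\tau\times\A^1$, over $\A^1$;
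\item[(b)] after an \'etale base change $U\to Z$, the cone $C$ becomes $(G\times T)\times^{H\times T}(U\times C_0)$, with $U$ \'etale over $W^{H\times T}$.
\end{enumerate}
In particular $C$ is admissible, and $Z$ is a stratum of $(C/\!\!/G)^T$.

\begin{Proposition}\label{prop cone}
The local systems $\cL_Z^c(Y)$ and $\cL_Z^c(C)$ are isomorphic.
\end{Proposition}

\begin{proof}
Define $P(\cY)$ by \eqref{def P}. In the charts (a), both $P(\cY)$ and $\Res P(\cY)$ are pulled back from the first factor, up to the shift $[1]$. So restriction to a fibre over $\A^1$ commutes with $P$, with $\Res$, and with the decomposition by supports. The part of $\Res P(\cY)$ with support $Z\times\A^1$ is given by local systems on $Z\times\A^1$, as in Lemma \ref{decomp}. Their restrictions to $Z\times\{1\}$ and $Z\times\{0\}$ are isomorphic.
\end{proof}

\begin{Lemma}\label{lem vgit}
Suppose that $Z$ is not uniform. Then there is an equivariant line bundle $\mathcal N$ on $\widetilde Z$ whose semistable locus $Y'\subset C$, taken relative to $Z$, is admissible. The $G$-stabilizers of the closed orbits of $Y'$ have dimension less than $\dim H$, and $\pi\colon Y'/\!\!/G\to C/\!\!/G$ is projective.
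\end{Lemma}

\begin{proof}
At a point of $\widetilde Z$, the stabilizer decomposes $V$ into isotypic components $\C^{m_a}\otimes S_a$. Fix one of the graded dimension vectors which occur. Let $V'$ be the sum of the components for which $s_a$ agrees with it up to shift. The spaces $V'$ form an equivariant subbundle of $V\times\widetilde Z$. It is nonzero and proper, because $Z$ is not uniform. Put
$$\mathcal N=(\det V')^{\rk V}\otimes(\det V)^{-\rk V'} .$$
The group $H$ acts on a fibre of $\mathcal N$ by a nontrivial character $\eta$ with $\eta\cdot m=0$.

The map $C\to Z$ is affine, so geometric invariant theory gives $Y'$ and the projective morphism $\pi$. By (b), $Y'$ is covered by charts modelled on $Y_\tau^\eta$. The stabilizer of a closed semistable orbit is connected and lies in $\ker\eta$, so its dimension is less than $\dim H$.
\end{proof}

\subsection{Invariance of the BPS sheaf}\label{sect inv}

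For a single quiver, the invariance of BPS sheaves under a change of stability is due to Toda \cite{Toda}. We need it for the twisted family $C\to Z$, including the monodromy, so we give a direct proof. A related computation of local systems from hypertoric models appears in \cite{MM}.

\begin{Lemma}\label{nilpotent}
Consider a quiver with $g_a\geqslant2$ loops at each vertex $a$. The nilpotent $\eta$-stable modules in $M_\eta(\gamma)$ form a set of dimension at most
$$p(\gamma)-\sum_{a:\,\gamma_a>0}\big(1+(g_a-1)\gamma_a\big).$$
\end{Lemma}

\begin{proof}
Let $N_a$ be the one-dimensional nilpotent module at $a$. A nilpotent module has a filtration $0=X_0\subset\dots\subset X_h$ with $X_i/X_{i-1}\cong N_{a_i}^{\oplus n_i}$ and $n_i=\dim\Hom(X_i,N_{a_i})>0$. By \cite[Thm.~6.3]{CB}, the points of $\mu^{-1}(0)$ with given data $(a_i,n_i)$ form a set of dimension at most
$$\gamma\cdot\gamma-1+p(\gamma)+\sum_in_in_i^--\sum_ig_{a_i}n_i^2 .$$
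Here $n_i^-$ is the multiplicity at the previous occurrence of the vertex $a_i$, and is zero if there is none. Summing over the occurrences of one vertex, we have $\sum n_in_i^-\leqslant\sum n_i^2-1$ and $\sum n_i^2\geqslant\gamma_a$. Finally, stable orbits have dimension $\gamma\cdot\gamma-1$.
\end{proof}

Let $B$ be a finite set with weights $\eta\colon B\to\Z$. The \textit{slope} of a nonempty subset is its average weight. Call a total order on a set \textit{stable} if every proper nonempty initial segment has smaller slope than the whole set. The next lemma is the Lie algebra form of Spitzer's factorization \cite{Spi,Vie}.

\begin{Lemma}\label{spitzer}
Suppose that $B$ has slope zero. Then, as representations of $\operatorname{Aut}(B,\eta)$,
$$\Lie(B)\cong\bigoplus_{\Pi}\Lie(\Pi),$$
where $\Pi$ runs over the partitions of $B$ into stably ordered blocks of slope zero.
\end{Lemma}

\begin{proof}
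We use functors from weighted finite sets and their bijections to vector spaces, with the usual product and substitution. Let $\Ord$ be the span of all total orders. Let $D_\kappa$ be the span of the stable orders on sets of slope $\kappa$.

Given an order, draw the path of partial sums of the weights, and cut it at each point where it touches its least concave majorant. This is the unique way to write the order as a concatenation of stable orders with weakly decreasing slopes. Thus $\Ord\cong\prod_\kappa\Ord\circ D_\kappa$. By the Poincar\'e--Birkhoff--Witt theorem, $\Ord\cong\Sym\circ\Lie$. Hence
$$\Sym\circ\Lie\cong\Sym\circ\Big(\bigoplus_\kappa\Lie\circ D_\kappa\Big).$$
Evaluate this on any weighted set. By induction on its size, the terms with at least two factors in $\Sym$ are isomorphic. Cancelling them gives $\Lie\cong\bigoplus_\kappa\Lie\circ D_\kappa$. On $B$, only $\kappa=0$ contributes.
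\end{proof}

\begin{Proposition}\label{prop invariance}
In the situation of Lemma \ref{lem vgit}, we have $\pi_*P(Y')\cong P(C)$.
\end{Proposition}

\begin{proof}
Let $x$ lie in a leaf $S$ of $C/\!\!/G$. Let its local quiver have vertex set $B$, dimension vector $m$, and $g_a$ loops at $a$, so that $\dim S=2\sum g_a$. Let $\eta$ be the character of the stabilizer on $\mathcal N$. Strongly \'etale maps preserve semistability. So near $x$, the map $\pi$ is identified with $M_\eta(m)\to M_0(m)$, and $\pi^{-1}(x)$ consists of the nilpotent polystable modules.

Let $S'$ be a leaf of $Y'/\!\!/G$. Consider the points of $\pi^{-1}(x)\cap S'$ whose distinct stable summands have given dimensions $\gamma_1,\dots,\gamma_t$. Then $\dim S'=2\sum p(\gamma_j)$, and every vertex lies in the support of some $\gamma_j$. By \eqref{negative} and Lemma \ref{nilpotent},
\begin{equation}\label{semismall}
2\dim(\pi^{-1}(x)\cap S')\leqslant\dim S'-\dim S .
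\end{equation}
A component attaining this bound must have $\sum\gamma_j=(1,\dots,1)$. If $S'$ is thin, then $m=\sum\gamma_j$, so in this case $S$ is thin too.

Now let $S'$ be thin, and put $\mathcal F=\IC(\overline{S'},\Lie_{S'})$. By \eqref{semismall} and the decomposition theorem, $\pi_*\mathcal F$ is a semisimple perverse sheaf. It is constructible along the leaves. Its summand with support $\overline S$ is therefore given by the local system with stalks $H^{-\dim S}(\pi^{-1}(x),\mathcal F)$.

Put $\partial=\pi^{-1}(x)\cap(\overline{S'}\setminus S')$ and $n=\dim S'-\dim S$. The strict support condition for $\mathcal F$ and \eqref{semismall} show that $H^j(\partial,\mathcal F)=0$ for $j\geqslant-\dim S$. We get an exact sequence
$$H^{-\dim S-1}(\partial,\mathcal F)\to H_c^{n}(\pi^{-1}(x)\cap S',\Lie_{S'})\to H^{-\dim S}(\pi^{-1}(x),\mathcal F)\to0 .$$
Give $\Lie_{S'}$ weight zero. The middle term is then pure of weight $n$, and the left term has weights less than $n$. So the second map is an isomorphism. In particular, only thin leaves $S$ support summands.

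Let $S$ be thin. A polystable module of dimension $(1,\dots,1)$ partitions $B$ into blocks of slope zero, the supports of its stable summands. On one block, a nilpotent representation has zero loops and its nonzero arrows respect some total order. The moment map then vanishes automatically. By \eqref{negative}, different total orders give different linear spaces of representations, all of the same dimension. The submodules of a general member are the initial segments. So the space contains stable points exactly when the order is stable. Its stable quotient is then irreducible of dimension $p(\gamma)-\sum_a g_a\gamma_a$, where $\gamma$ is the indicator vector of the block.

It follows that the components attaining \eqref{semismall}, over all thin $S'$, are indexed by the partitions $\Pi$ of Lemma \ref{spitzer}. On the component indexed by $\Pi$, the local system $\Lie_{S'}$ is constant with fibre $\Lie(\Pi)$. The label $\Pi$ is determined by which weight spaces of the stabilizer of $x$ carry nonzero arrows. So monodromy along $S$ acts on $\bigoplus_\Pi\Lie(\Pi)$ through its action on $(B,\eta)$. By Lemma \ref{spitzer}, the resulting local system is $\Lie_S$.
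\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sect main}

\begin{proof}[Proof of Theorem \ref{main thm}]
Suppose first that $d\leqslant1$. The only assertion is $b_0\leqslant b_1$ when $d=1$ and $\ell=0$. In this case the support of $\alpha$ has no loops, and $b_1=A_\alpha(0)$ is the multiplicity of the root $\alpha$ by \cite{Hau2}. So $b_1\geqslant1=b_0$.

Now suppose that $d\geqslant2$, so that we are in Setting \ref{setting}. Choose a generic $\theta$. Let $P$ be the sheaf of Theorem \ref{BPS}, so that $b_i=\dim H^{2i-2d}(M_\theta(\alpha),P)$. Let $\pi\colon M_\theta(\alpha)\to M_0(\alpha)$ be the natural projective map. All of $M_0(\alpha)$ is attracted to its fixed locus. By Lemma \ref{push},
$$H^*(M_\theta(\alpha),P)\cong H^*(M_0(\alpha)^T,\Res\pi_*P)\cong H^*(M_0(\alpha)^T,\pi^T_*\Res P).$$
By Theorem \ref{thm strings} and Lemma \ref{closure}, the complex $\pi^T_*\Res P$ is $d$-Lefschetz.

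The ring of functions on $M_0(\alpha)$ is generated by traces of oriented cycles. By our choice of orientation, the cycles of weight zero are the words in the loops of $Q$ at a single vertex. Hence $\dim M_0(\alpha)^T\leqslant\ell$, and a perverse sheaf on $M_0(\alpha)^T$ has no cohomology in degrees below $-\ell$. Therefore $H^*(M_\theta(\alpha),P)$ is a direct sum of strings of vector spaces with centres $c\geqslant-d-\ell$.

A string with centre $c$ which meets degree $2i-2d$ also meets degree $2c-(2i-2d)$, and every even degree in between. Since
$$2c-(2i-2d)\geqslant2(d-\ell-i)-2d,$$
it meets degree $2j-2d$ whenever $i\leqslant j\leqslant d-\ell-i$. Thus $b_i\leqslant b_j$.
\end{proof}

\begin{Remark}
The range in \eqref{HL} cannot be enlarged. For two vertices joined by four edges and $\alpha=(2,1)$, we have $A_\alpha=q^4+q^3+2q^2+q+1$, so $b_2>b_3$. A correction for loops is also necessary. For one vertex with two loops and $\alpha=2$, we have $A_\alpha=q^5+q^3$, so $b_0>b_1$.
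\end{Remark}

\begin{Remark}
Our strings come from different line bundles on different normal cones. For a divisible root, the proof therefore does not show that the inequalities are realized by the powers of one divisor class acting on BPS cohomology. We do not know whether such a class exists.
\end{Remark}

\end{document}
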